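# A Dichotomy for the Lifting Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvan's lifting theorem says that an automatic relation is definable by a pseudovariety of monoids $\mathbb V$ exactly when its underlying monoids belong to $\mathbb V$. The theorem concerns one set of admissible inputs, the well-formed padded words. We replace this set by an arbitrary language $\Omega$ closed under deleting and repeating letters, and determine exactly when the theorem survives.

The answer is a decidable exchange condition, which we call being *geodesic*. If $\Omega$ is geodesic, the lifting theorem holds for every $\mathbb V$. If it is not, there is a pseudovariety with polynomial-time membership for which definability in $\Omega$ is undecidable, so no other effective notion of algebra can restore the theorem. Geodesic languages include the well-formed words of every arity, and many languages that are not defined by conditions on consecutive letters.

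## 1 Introduction

### 1.1 Background

A finite automaton reads a pair of words by aligning them on the left and padding the shorter one on the right. Only *well-formed* words arise in this way, and the behaviour of the automaton on other words is irrelevant. A simple automaton may therefore define a relation whose encoding is a complicated language.

Morvan [9] introduced synchronous algebras to deal with this gap. Every relation has a syntactic synchronous algebra, which contains three *underlying monoids*. His lifting theorem states that a relation is the set of well-formed words of a language recognized in $\mathbb V$ if, and only if, these three monoids lie in $\mathbb V$. Decidability of membership thus passes from $\mathbb V$ to the induced class of relations.

### 1.2 Motivation

Fix a regular language $\Omega\subseteq A^*$ of admissible inputs. We say that $R\subseteq\Omega$ is *$\mathbb V$-definable in $\Omega$* if $R=L\cap\Omega$ for some language $L$ recognized by a monoid of $\mathbb V$. We write $\mathrm{Def}(\mathbb V,\Omega)$ for the problem of deciding this property of a given regular $R\subseteq\Omega$.

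Morvan proposes this generalization in [9, §5]. He announces that lifting extends to some $\Omega$, among them the well-formed words of higher arity, but cannot hold effectively for all of them.

**Question 1.1.** For which $\Omega$ does the lifting theorem hold?

The answer is sensitive to small changes. Let $P$ be the set of pairs of proper letters, and $Q$ the set of pairs whose second component is the padding symbol. Padding the second word on the right gives $P^*Q^*$. Padding it at either end gives $P^*Q^*\cup Q^*P^*$, and padding it at both ends gives $Q^*P^*Q^*$. We will see that lifting holds for the first language, while the other two lead to undecidability.

### 1.3 Contributions

We answer Question 1.1 for all *elastic* languages, meaning those for which $xay\in\Omega$ implies $xa^*y\subseteq\Omega$ whenever $a$ is a letter. Well-formed words are elastic, and so are the three languages above. Geodesic languages and underlying monoids are defined in Section 3.

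**Theorem 1.2 (Dichotomy theorem).** *For an elastic language $\Omega$, the following are equivalent:*

1. *$\Omega$ is geodesic;*
2. *for every pseudovariety $\mathbb V$, a language $R\subseteq\Omega$ is $\mathbb V$-definable in $\Omega$ if, and only if, all its underlying monoids belong to $\mathbb V$;*
3. *for every regular $R\subseteq\Omega$, there is a least pseudovariety $\mathbb V$ such that $R$ is $\mathbb V$-definable in $\Omega$;*
4. *$\mathrm{Def}(\mathbb V,\Omega)$ is decidable for every pseudovariety $\mathbb V$ with decidable membership.*

*These conditions are decidable from an automaton for $\Omega$. When they fail, there is a pseudovariety $\mathbb V$ with polynomial-time membership such that $\mathrm{Def}(\mathbb V,\Omega)$ is $\Sigma^0_1$-complete.*

For well-formed words over two tapes, item 2 is Morvan's characterization. Items 3 and 4 mention no algebra, so the boundary does not depend on our choice of underlying monoids. When item 3 fails, there is a regular $R$ whose definability cannot be expressed as "these monoids belong to $\mathbb V$", whichever monoids one attaches to it.

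**Organization.** Section 2 fixes notation and Section 3 introduces geodesic languages. Section 4 states the two halves of the dichotomy and derives Theorem 1.2. Section 5 discusses what remains open. The longer proofs are in the appendices.

### 1.4 Related Work

The closest work is [9] and its later presentation in Morvan's thesis [10, Chapter IX]. From it we take the underlying monoids and the idea of recognizing $R$ by their direct product. As we recall it, Morvan's later discussion of path algebras also suggests the preordered languages of Example 3.2 as the exact range of the theorem; we report this from memory. Example 3.3 shows that the range is larger.

Definability in $\Omega$ amounts to separating $R$ from $\Omega\setminus R$. Decidable pseudovarieties with undecidable associated problems go back to Albert, Baldinger and Rhodes [3]. Rhodes and Steinberg [11] obtained them for pointlike sets, and Auinger and Steinberg [6] for the extension of partial permutations. Our way of hiding a halting time in a large prime follows the idea of the latter construction. What is new here is that $\Omega$ is prescribed, and that undecidability is obtained for *every* elastic $\Omega$ outside the geodesic class.

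Testing an algebra through the monoids it contains is the theme of Tilson's local and global pseudovarieties [12]; see [5] for undecidability in that setting. Fixed languages of admissible encodings also appear in the controlled relations of Figueira and Libkin [8]. Amarilli, Labbe and Paperman [4] recently studied pairs $R\subseteq\Omega$ with a different aim, the query complexity of testing a word.

## 2 Preliminaries

### 2.1 Words & Monoids

A *pseudovariety* is a class of finite monoids closed under finite products, submonoids and quotients. Monoids are given to algorithms by their multiplication tables. A morphism $\varphi\colon A^*\to M$ *recognizes $R$ in $\Omega$* if, for $w\in\Omega$, the value $\varphi(w)$ determines whether $w\in R$. We then also say that $M$ recognizes $R$ in $\Omega$. Thus $R$ is $\mathbb V$-definable in $\Omega$ exactly when some $M\in\mathbb V$ recognizes it in $\Omega$.

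For $S\subseteq A$, the word $w|_S$ is obtained from $w$ by erasing the letters outside $S$. Subwords are scattered subwords, and $\binom ws$ is the number of occurrences of $s$ as a subword of $w$. The following fact is classical, see [7].

**Fact 2.1.** *For every word $s$ and prime $r$, there is a morphism from $A^*$ to a finite $r$-group whose value on $w$ determines $\binom ws \bmod r$.*

*Proof.* Write $s=s_1\cdots s_n$. Send a letter $a$ to the unitriangular matrix $I+\sum_{i:\,s_i=a}E_{i,i+1}$ over $\mathbb F_r$. The entry $(1,n+1)$ of the image of $w$ is $\binom ws$. ∎

### 2.2 Elastic Languages

A *star product* is a language $B_1^*\cdots B_k^*$ with $k\ge0$ and $B_i\subseteq A$. Star products are closed under subwords.

**Fact 2.2.** *Every elastic language is a finite union of star products, and hence is regular.*

*Proof.* An elastic language is closed under subwords. Every subword-closed language is a finite union of products of factors of the form $B^*$ or $\{\varepsilon,a\}$, see [1]. By elasticity, each factor $\{\varepsilon,a\}$ can be enlarged to $a^*$. ∎

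Until Section 5, $\Omega$ denotes an elastic language.

## 3 Geodesic Languages

### 3.1 Chains

A *chain* is a sequence $F=(B_1,\dots,B_k)$ of pairwise disjoint non-empty subsets of $A$, called *blocks*. Its language is $\mathcal L(F)=B_1^*\cdots B_k^*$. It is an *$\Omega$-chain* if $\mathcal L(F)\subseteq\Omega$. To *merge* two adjacent blocks is to replace them by their union.

**Definition 3.1.** The language $\Omega$ is *geodesic* if:

- **(G1)** every word of $\Omega$ belongs to the language of an $\Omega$-chain;
- **(G2)** whenever $F\ne F'$ are $\Omega$-chains with the same set of blocks, there are two blocks, adjacent in $F$ and in the opposite order in $F'$, whose merging in $F$ yields an $\Omega$-chain.

Iterating (G2) transforms $F$ into $F'$ by a shortest sequence of adjacent transpositions, each performed inside a block of an $\Omega$-chain. This is a minimal gallery in the sense of hyperplane arrangements [2], which explains the name. There are finitely many chains, so (G1) and (G2) reduce to finitely many inclusions between regular languages and are decidable.

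**Example 3.2 (Preordered languages).** Given a preorder $\preceq$ on $A$, let $\Omega$ consist of the words $a_1\cdots a_n$ with $a_1\preceq\dots\preceq a_n$. Grouping equivalent letters gives (G1). If $F\neq F'$ are $\Omega$-chains with the same blocks, some two blocks adjacent in $F$ are reversed in $F'$. All their letters are then equivalent, so they can be merged, which gives (G2).

Well-formed words over $k$ tapes are of this kind. The *type* of a letter is the set of tapes on which it is not padding, and letters are compared by reverse inclusion of types.

**Example 3.3.** The language $\{a,b\}^*c^*\cup a^*\{b,c\}^*$ is geodesic. Its chains with three blocks are $(b,a,c)$, $(a,b,c)$ and $(a,c,b)$, and consecutive ones in this list differ by a permitted merge. The shorter chains are immediate to check. The language is not preordered, since it contains $cb$ and $ba$ but not $cba$.

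For an example with relations, take the encodings of the $k$-tuples of words whose lengths have at most $d$ distinct non-zero values. These are the well-formed words using at most $d$ types. The argument of Example 3.2 applies, because merging introduces no new type. For $2\le d<k$ this language is not preordered: it has the same two-letter words as the set of all well-formed words, but is smaller.

**Example 3.4.** The language $a^*b^*a^*$ violates (G1). A chain whose language contains $aba$ has $a$ and $b$ in the same block, so its language contains $bab$. The language $a^*b^*\cup b^*a^*$ satisfies (G1) but violates (G2). The same arguments apply to $Q^*P^*Q^*$ and $P^*Q^*\cup Q^*P^*$.

### 3.2 Underlying Monoids

A non-empty set $B\subseteq A$ is *free* if $B^*\subseteq\Omega$. Every block of an $\Omega$-chain is free. A *$B$-context* is a pair of words $(x,y)$ such that $xB^*y\subseteq\Omega$.

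**Definition 3.5.** Let $R\subseteq\Omega$ and let $B$ be free. For $z,z'\in B^*$, put $z\sim_B z'$ if
$$xzy\in R\iff xz'y\in R\qquad\text{for every $B$-context }(x,y).$$
The *underlying monoids* of $R$ are the quotients $M_B=B^*/{\sim_B}$.

The relation $\sim_B$ is a congruence, since extending a $B$-context inwards by words of $B^*$ gives a $B$-context.

If $R$ is regular, the underlying monoids are finite and computable. Indeed, let $\alpha$ be a morphism onto a finite monoid recognizing both $R$ and $\Omega$. All the conditions above depend only on images under $\alpha$, so $M_B$ is a computable quotient of $\alpha(B^*)$.

For well-formed words over two tapes there are three maximal free sets, one per type. They give the underlying monoids of the syntactic synchronous algebra of [9]. The other free sets give submonoids of these.

## 4 The Lifting Theorem & Its Obstructions

### 4.1 The Geodesic Case

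**Theorem 4.1 (Lifting theorem for geodesic languages).** *Let $\Omega$ be geodesic, $R\subseteq\Omega$, and $\mathbb V$ a pseudovariety. Then $R$ is $\mathbb V$-definable in $\Omega$ if, and only if, all its underlying monoids belong to $\mathbb V$.*

The proof is in Appendix A. It takes two words that the underlying monoids cannot distinguish and rewrites them as products of the same factors in two different orders. Condition (G2) then sorts one order into the other.

### 4.2 Obstructions

The following example shows what goes wrong in the remaining cases.

**Example 4.2 (Example 3.4, continued).** Let $\Omega=a^*b^*\cup b^*a^*$, let $p$ be an odd prime, and let
$$R_p=\{a^ib^j\mid i\equiv j\equiv1 \pmod p\}.$$
All underlying monoids of $R_p$ are commutative, yet no commutative monoid recognizes $R_p$ in $\Omega$. On the other hand, any two non-commuting elements of order $p$ in a finite group suffice, together with counting letters modulo $p$. Such elements exist in $\mathbb Z/q\mathbb Z\wr\mathbb Z/p\mathbb Z$ for every prime $q\ne p$. A pseudovariety can thus owe its ability to define $R_p$ to an arbitrarily large prime $q$.

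To make this precise, we use finite *completely regular* monoids, in which every element $x$ lies in a subgroup. They form a pseudovariety. In the cyclic group generated by $x$, we write $x^\omega$ for the identity, $x^{-1}$ for the inverse, and $x^{[r]}$ for the $r$-component of $x$, where $r$ is prime.

A *term* is a product of factors $a$, $a^\omega$ and $a^{[r]}$ with $a\in A$. A morphism $\varphi$ from $A^*$ to a completely regular monoid $M$ extends to terms in the evident way.

For $e\ge1$, the *expansion* $u\langle e\rangle$ of a term $u$ is the word obtained by replacing $a^\omega$ by $a^e$ and $a^{[r]}$ by $a^{e_r}$. Here $e_r\in\{1,\dots,e\}$ is congruent to $1$ modulo the $r$-part of $e$, and to $0$ modulo its $r'$-part. If $e$ is a multiple of $|M|!$, then $\varphi(u)=\varphi(u\langle e\rangle)$.

We say that $M$ *satisfies $u=v$* if $\varphi(u)=\varphi(v)$ for every $\varphi\colon A^*\to M$. For a prime $q$, it *satisfies $u=_qv$* if, for every $\varphi$, the elements $x=\varphi(u)$ and $y=\varphi(v)$ obey
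$$yx^\omega=y\qquad\text{and}\qquad(yx^{-1})^q=x^\omega .$$
These equations hold in particular when $x$ and $y$ lie in a common subgroup and the order of $yx^{-1}$ divides $q$. The operations involved commute with morphisms and are computed componentwise in products. So any family of such conditions defines a pseudovariety of completely regular monoids.

**Fact 4.3.** *The condition $u=v$ implies $u=_qv$. The converse holds in monoids with fewer than $q$ elements.*

*Proof.* The first claim is clear. For the second, let $g=yx^{-1}$. Since $g^q$ is idempotent, the order of $g$ divides $q$. That order is less than $q$, so $g=g^q=x^\omega$. Hence $y=yx^\omega=gx=x$. ∎

**Definition 4.4.** An *obstruction* for $\Omega$ consists of a finite set $\Pi$ of primes and, for each prime $p\notin\Pi$, terms $u_p,v_p$ and a regular language $R_p\subseteq\Omega$ computable from $p$, such that:

- **(O1)** $u_p$ and $v_p$ depend on $p$ only through the value of $p$ in exponents $[p]$;
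- **(O2)** for all multiples $e$ of some integer depending on $p$, we have $u_p\langle e\rangle\in R_p$ and $v_p\langle e\rangle\in\Omega\setminus R_p$;
- **(O3)** for each prime $q\notin\Pi\cup\{p\}$, the language $R_p$ is recognized in $\Omega$ by a completely regular monoid $M_{p,q}$ that satisfies $u_p=_qv_p$, and satisfies $u_{p'}=v_{p'}$ for every prime $p'\notin\Pi\cup\{p,q\}$.

**Lemma 4.5.** *If $\Omega$ has an obstruction, then items 3 and 4 of Theorem 1.2 fail. Moreover, $\mathrm{Def}(\mathbb V,\Omega)$ is $\Sigma^0_1$-complete for some $\mathbb V$ with polynomial-time membership.*

The proof is in Appendix B.

**Lemma 4.6.** *Every elastic language that is not geodesic has an obstruction.*

The proof is in Appendix C. The difficulty is that $\Omega$ may contain many words unrelated to the failure of (G1) or (G2). We isolate the relevant words by counting subwords modulo fixed primes. This can be done in groups that do not distinguish $u_p$ from $v_p$.

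### 4.3 Proof of the Dichotomy Theorem

*Proof of Theorem 1.2.* Theorem 4.1 gives (1) ⇒ (2). Assume (2). The pseudovariety generated by the underlying monoids of a regular $R$ is then the least one defining it, which gives (3). These monoids are finitely many and computable, which gives (4).

If (1) fails, Lemmas 4.6 and 4.5 show that (3) and (4) both fail, and provide the required pseudovariety. Decidability of (1) was observed after Definition 3.1. ∎

## 5 Discussion

Theorem 1.2 settles Question 1.1 for elastic languages only, and the question for arbitrary regular $\Omega$ remains open. Its conditions are not equivalent in that generality. Every finite $\Omega$ satisfies item 4, since $\mathrm{Def}(\mathbb V,\Omega)$ then concerns finitely many languages. But $\Omega=\{\varepsilon,a\}$ violates item 3: the language $\{a\}$ is definable in it by every non-trivial pseudovariety, and not by the trivial one.

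There are also positive cases in which (G1) fails. For $\Omega=(ab)^*$, the morphism $a\mapsto ab$ and the morphism erasing $b$ show that $R$ is $\mathbb V$-definable exactly when $\{a^n\mid(ab)^n\in R\}$ is recognized in $\mathbb V$.

**Question 5.1.** Which regular languages $\Omega$ satisfy item 4 of Theorem 1.2?

One may also ask for a dichotomy for ordered monoids. Our proof of Theorem 4.1 rewrites in both directions, so it does not carry over as it stands.

## A Proof of the Lifting Theorem

*Proof of Theorem 4.1.*

▸ *Direct implication.* Let $\varphi\colon A^*\to M\in\mathbb V$ recognize $R$ in $\Omega$, and let $B$ be free. Suppose that $z,z'\in B^*$ have the same image. For each $B$-context $(x,y)$, the words $xzy$ and $xz'y$ lie in $\Omega$ and have the same image. Hence $z\sim_Bz'$. So $M_B$ is a quotient of the submonoid $\varphi(B^*)$, and belongs to $\mathbb V$.

▸ *Converse implication.* For $u,v\in A^*$, put $u\equiv v$ if $u|_S\sim_Bv|_S$ for every free $B$ and every $S\subseteq B$. This is the kernel of a morphism to a finite product of underlying monoids, which lies in $\mathbb V$. It has two further properties.

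- **(a)** If $u\equiv v$, then $u|_S\equiv v|_S$ for every $S\subseteq A$.
- **(b)** If $z,z'\in B^*$, $z\equiv z'$, and $(x,y)$ is a $B$-context, then $xzy\in R\iff xz'y\in R$.

Say that two words of $\Omega$ *agree* if they are $\equiv$-equivalent and either both or neither belong to $R$. It suffices to show that any $u,v\in\Omega$ with $u\equiv v$ agree.

▸ *Reduction to a permutation.* By (G1), there are $\Omega$-chains $(B_1,\dots,B_k)$ and $(C_1,\dots,C_l)$ whose languages contain $u$ and $v$ respectively. Then $u=u|_{B_1}\cdots u|_{B_k}$ and $v=v|_{C_1}\cdots v|_{C_l}$. Put $z_{ij}=v|_{B_i\cap C_j}$.

In $u$, replace the factors $u|_{B_i}$ by $v|_{B_i}$, one at a time. By (a) and (b), $u$ agrees with the resulting word
$$u'=\prod_{i}v|_{B_i}=\prod_i\prod_jz_{ij}.$$
In particular $u'\equiv v$. Now replace the factors $v|_{C_j}$ of $v$ by $u'|_{C_j}$, one at a time. Likewise, $v$ agrees with
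$$v'=\prod_ju'|_{C_j}=\prod_j\prod_iz_{ij}.$$
List the non-empty sets $B_i\cap C_j$ in the two orders displayed. This gives chains $F$ and $F'$ with the same blocks. They refine subchains of the original chains, so they are $\Omega$-chains.

▸ *Sorting.* It remains to prove the following claim.

> Let $F,F'$ be $\Omega$-chains with the same blocks, and let $z_X\in X^*$ for each block $X$. Let $u'$ and $v'$ be the products of the $z_X$ in the orders of $F$ and $F'$. If $u'\equiv v'$, then $u'$ and $v'$ agree.

We use induction on the number of pairs of blocks ordered differently by $F$ and $F'$. If there is none, then $u'=v'$. Otherwise, (G2) gives adjacent blocks $X,Y$ of $F$, reversed in $F'$, that can be merged. Applying (a) with $S=X\cup Y$ gives $z_Xz_Y\equiv z_Yz_X$.

The merged chain is an $\Omega$-chain, so the factor $z_Xz_Y$ of $u'$ occurs in an $(X\cup Y)$-context. By (b), exchanging $z_X$ and $z_Y$ gives a word that agrees with $u'$. Exchanging $X$ and $Y$ in $F$ gives an $\Omega$-chain, since its language is contained in that of the merged chain. This chain has one inversion fewer, and the induction hypothesis applies. ∎

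## B From Obstructions to Undecidability

*Proof of Lemma 4.5.* Taking a suitable $e$ in (O2) gives the following.

> (∗) A completely regular monoid satisfying $u_p=v_p$ does not recognize $R_p$ in $\Omega$.

▸ *No least pseudovariety.* Fix $p\notin\Pi$. Suppose that $\mathbb V_0$ is the least pseudovariety defining $R_p$, and let $M\in\mathbb V_0$ recognize $R_p$ in $\Omega$. Choose a prime $q>|M|$ outside $\Pi\cup\{p\}$. By (O3), $R_p$ is definable by the pseudovariety of completely regular monoids satisfying $u_p=_qv_p$. That pseudovariety therefore contains $M$. Fact 4.3 now contradicts (∗).

▸ *The pseudovariety.* List the primes outside $\Pi$ as $p_0<q_0<p_1<q_1<\cdots$, so that $p_n,q_n>n$. Fix a standard enumeration of Turing machines, and let $K$ be the set of $n$ such that machine $n$ halts on the empty input. For $n\in K$, let $T(n)$ be its halting time and put $q(n)=q_{n+T(n)}$. Consider the conditions
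$$
(E_n)\qquad
\begin{cases}
u_{p_n}=_{q(n)}v_{p_n}&\text{if }n\in K,\\
u_{p_n}=v_{p_n}&\text{if }n\notin K.
\end{cases}
$$
Let $\mathbb V$ be the pseudovariety of completely regular monoids satisfying every $(E_n)$.

▸ *Membership is in polynomial time.* Given $M$ with $m$ elements, first check that it is completely regular. Suppose that $n\ge m$, or that machine $n$ does not halt within $m$ steps. Then either $n\notin K$ or $q(n)>m$. By Fact 4.3, $(E_n)$ is in both cases equivalent in $M$ to $u_{p_n}=v_{p_n}$.

For $n\ge m$, we also have $x^{[p_n]}=x^\omega$ throughout $M$. By (O1), all the conditions $(E_n)$ with $n\geq m$ are thus equivalent in $M$.

So it suffices to test $(E_0),\dots,(E_m)$, and simulating each machine for $m$ steps tells us which equation to test. Each test involves $m^{|A|}$ morphisms, terms with a bounded number of factors, and primes polynomially bounded in $m$. Since $A$ is fixed, this takes polynomial time.

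▸ *Definability is $\Sigma^0_1$-complete.* If $n\notin K$, then $R_{p_n}$ is not $\mathbb V$-definable in $\Omega$, by (∗).

Let $n\in K$. By (O3), the monoid $M_{p_n,q(n)}$ satisfies $(E_n)$. For $n'\ne n$, the prime $p_{n'}$ lies outside $\Pi\cup\{p_n,q(n)\}$. So this monoid satisfies $u_{p_{n'}}=v_{p_{n'}}$, and hence $(E_{n'})$. It therefore belongs to $\mathbb V$, and $R_{p_n}$ is $\mathbb V$-definable in $\Omega$.

Thus $n\mapsto R_{p_n}$ reduces $K$ to $\mathrm{Def}(\mathbb V,\Omega)$. The latter is in $\Sigma^0_1$, since one can enumerate the morphisms to monoids of $\mathbb V$ and test each of them. ∎

## C Constructing Obstructions

We prove Lemma 4.6, distinguishing two cases.

### C.1 When (G1) Fails

▸ *A repeated letter.* By Fact 2.2, $\Omega$ is a finite union of star products, none contained in another. Since (G1) fails, one of them, say $I$, is not the language of a chain. Write $I=B_1^*\cdots B_k^*$ with $k$ minimal. The $B_m$ are then non-empty and not pairwise disjoint. Fix $i<j$ and a letter $t\in B_i\cap B_j$.

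By minimality of $k$, neither of $B_i,B_{i+1}$ contains the other. Fix
$$a\in B_i\setminus B_{i+1},\qquad c\in B_{i+1}\setminus B_i .$$
For each $m$, let $z_m$ be a word listing each letter of $B_m$ once, where $z_i$ ends with $a$ and $z_{i+1}$ begins with $c$. For $N\ge1$, put
$$s_m=z_m^N,\qquad s'=s_1\cdots s_i,\qquad s''=s_{i+1}\cdots s_k .$$
We choose $N$ so large that:

- **(i)** every word of $\Omega$ having $s's''$ as a subword belongs to $I$;
- **(ii)** $s'\notin B_1^*\cdots B_{i-1}^*$ and $s''\notin B_{i+2}^*\cdots B_k^*$.

To see that this is possible, note that every word of $I$ of length at most $N$ is a subword of $s's''$. Each other star product $J$ of the union misses some word of $I$. For large $N$, it therefore misses every word having $s's''$ as a subword, which gives (i). Minimality of $k$ gives $B_1^*\cdots B_i^*\not\subseteq B_1^*\cdots B_{i-1}^*$, and similarly on the right. The same argument then gives (ii).

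▸ *Marked cuts.* A *marked cut* of $w$ is a factorization $w=xy$ such that $x$ ends with $a$, $y$ begins with $c$, and both $\binom x{s'}$ and $\binom y{s''}$ are odd.

**Claim C.1.** *A word of $\Omega$ has at most one marked cut.*

*Proof.* If $w\in\Omega$ has a marked cut, then $w\in I$ by (i). Fix a factorization $w=w_1\cdots w_k$ with $w_m\in B_m^*$, and let $w=xy$ be any marked cut.

Since $s'$ is a subword of $x$, (ii) shows that $x$ is not a prefix of $w_1\cdots w_{i-1}$. So the last letter of $x$ lies in some $w_m$ with $m\ge i$. Symmetrically, the first letter of $y$ lies in some $w_{m'}$ with $m'\le i+1$. We have $m\le m'$, $a\notin B_{i+1}$ and $c\notin B_i$. This forces $m=i$ and $m'=i+1$, so $x=w_1\cdots w_i$. ∎

▸ *The obstruction.* Let $\Pi=\{2\}$. For an odd prime $p$, let $R_p$ be the set of words of $\Omega$ having a marked cut $xy$ with $|x|_t\equiv|s'|_t\pmod p$. This language is regular and computable from $p$. Define
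$$
\begin{aligned}
u_p&=s_1\cdots s_{i-1}\;t^{\omega}\;s_i\cdots s_j\;t^{[p]}\;s_{j+1}\cdots s_k,\\
v_p&=s_1\cdots s_{i-1}\;t^{[p]}\;s_i\cdots s_j\;t^{\omega}\;s_{j+1}\cdots s_k .
\end{aligned}
$$
Condition (O1) is clear. By Fact 2.1, there is a morphism $\gamma$ from $A^*$ to a finite $2$-group $G$ such that $\gamma(x)$ determines the parities of $\binom x{s'}$ and $\binom x{s''}$.

▸ *Proof of (O2).* Let $e$ be a multiple of $p|G|$. Both expansions belong to $I$, since $t\in B_i\cap B_j$. In each of them, cut just after $s_i$. We have $\gamma(t^e)=\gamma(t^{e_p})=1$, so the two sides of the cut have images $\gamma(s')$ and $\gamma(s'')$. The cut is therefore marked.

Modulo $p$, its left side contains $|s'|_t$ letters $t$ in $u_p\langle e\rangle$, and $|s'|_t+1$ in $v_p\langle e\rangle$. By Claim C.1, the first word is in $R_p$ and the second is not.

▸ *The monoid $M_{p,q}$.* Let $q\notin\{2,p\}$ be prime. Put $\Gamma=G\times\mathbb Z/p\mathbb Z$ and $\eta(x)=(\gamma(x),|x|_t\bmod p)$. Let $\mathbb F_q[\Gamma]$ be the group algebra, and let $H=\mathbb F_q[\Gamma]\rtimes\Gamma$ be the group with product
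$$(f,g)(f',g')=(f+gf',\,gg').$$
For letters $d,b$, define $\sigma(d,b)\in H$ to be $(1_\Gamma,1_\Gamma)$ if $(d,b)=(a,c)$, and $(0,1_\Gamma)$ otherwise. Let $M_{p,q}$ be the Rees matrix semigroup $A\times H\times A$, with product
$$(b,h,d)(b',h',d')=(b,\;h\,\sigma(d,b')\,h',\;d'),$$
to which an identity $1$ is adjoined.

Each set $\{b\}\times H\times\{d\}$ is a subgroup, isomorphic to $H$ via $(b,h,d)\mapsto h\,\sigma(d,b)$. So $M_{p,q}$ is completely regular, and the orders of its elements involve only the primes $2$, $p$ and $q$. The map $\rho\colon M_{p,q}\to\Gamma$ given by $\rho(b,(f,g),d)=g$ and $\rho(1)=1_\Gamma$ is a morphism. On each of the subgroups above, its kernel has exponent $q$.

▸ *Proof of (O3): recognition.* Let $\psi$ send each letter $b$ to $(b,(0,\eta(b)),b)$. By induction on length, the middle coordinate of $\psi(w)$, for non-empty $w$, is $(f_w,\eta(w))$, where
$$f_w=\sum_{w=xy,\ x\in A^*a,\ y\in cA^*}\eta(x)\ \in\ \mathbb F_q[\Gamma].$$
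Consider a factorization $w=xy$ appearing in this sum. Since $\eta(y)=\eta(x)^{-1}\eta(w)$, the values $\eta(x)$ and $\eta(w)$ determine whether it is a marked cut with $|x|_t\equiv|s'|_t\pmod p$.

Modulo $q$, the number of such cuts is thus the sum of the coefficients of $f_w$ over a subset of $\Gamma$ determined by $\eta(w)$. For $w\in\Omega$ this number is $0$ or $1$, by Claim C.1. The empty word is the only word sent to $1$. Hence $\psi$ recognizes $R_p$ in $\Omega$.

▸ *Proof of (O3): equations.* Let $\varphi\colon A^*\to M_{p,q}$ be any morphism, and put $x=\varphi(u_p)$ and $y=\varphi(v_p)$. The two terms differ only in their exponents, and taking a positive power does not change the outer coordinates of a triple. So either $x=y=1$, or $x$ and $y$ lie in the same subgroup $\{b\}\times H\times\{d\}$.

Moreover $\rho(x)=\rho(y)$. Indeed, in the factor $G$ both $t^\omega$ and $t^{[p]}$ evaluate to the identity, and the factor $\mathbb Z/p\mathbb Z$ is commutative. So the order of $yx^{-1}$ divides $q$, and $u_p=_qv_p$ holds.

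Finally, for a prime $p'\notin\{2,p,q\}$, the factors $t^{[p']}$ and $t^\omega$ always have the same value in $M_{p,q}$. Hence $u_{p'}=v_{p'}$ holds.

### C.2 When (G1) Holds and (G2) Fails

Let $F=(B_1,\dots,B_k)$ and $F'$ be $\Omega$-chains witnessing the failure of (G2). Call a pair $i<j$ *inverted* if $B_j$ precedes $B_i$ in $F'$. There is at least one inverted pair. By assumption:

> (†) If merging $B_i$ and $B_{i+1}$ in $F$ yields an $\Omega$-chain, then $(i,i+1)$ is not inverted.

▸ *The languages.* Choose a letter $a_i\in B_i$ for each $i$. Let $D$ be the set of words $ab\in\mathcal L(F)\cap\mathcal L(F')$ formed of two distinct letters. Thus $ab\in D$ if $a$ and $b$ are distinct letters of one block, or if $a\in B_i$ and $b\in B_j$ for a non-inverted pair $i<j$.

Choose distinct primes $r_d$ for $d\in D$, and put $\Pi=\{2\}\cup\{r_d\mid d\in D\}$. For $p\notin\Pi$, let $X_p$ be the set of $w\in\Omega$ such that
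$$\binom wd\not\equiv0\pmod{r_d}\ \text{ for all }d\in D,\qquad |w|_{a_i}\equiv1\pmod p\ \text{ for all }i .$$
Let
$$R_p=\bigl\{w\in X_p\ \bigm|\ w|_{\{a_i,a_j\}}\in a_i^*a_j^*\text{ for every inverted pair }i<j\bigr\}.$$
This language is regular and computable from $p$.

**Claim C.2.** *If $w\in X_p\setminus R_p$, then $w|_{\{a_i,a_j\}}\in a_j^*a_i^*$ for some inverted pair $i<j$.*

*Proof.* By (G1), $w\in\mathcal L(E)$ for an $\Omega$-chain $E$. The word $w$ contains every $a_i$, and has every word of $D$ as a subword. It follows that each $B_i$ lies in a single block of $E$, say the one with index $h_i$. It also follows that $h_i\le h_j$ for every non-inverted pair $i<j$.

If $h_j<h_i$ for some inverted pair $i<j$, we are done. Otherwise $h_1\le\dots\le h_k$. Whenever $h_m=h_{m+1}$, merging $B_m$ and $B_{m+1}$ in $F$ then gives a chain whose language is contained in $\mathcal L(E)$. By (†), the pair $(m,m+1)$ is not inverted.

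Consequently, if $h_i=h_j$ with $i<j$, the blocks $B_i,B_{i+1},\dots,B_j$ appear in this order in $F'$, so $(i,j)$ is not inverted. Every inverted pair therefore has $h_i<h_j$. This gives $w\in R_p$, a contradiction. ∎

▸ *The terms.* For $d=ab\in D$, let $\tau_{d,i}$ be obtained from the term $a^{[r_d]}b^{[r_d]}$ by keeping only the factors whose letter lies in $B_i$. Fix an order on $D$ and put
$$\theta_i=a_i^{[p]}\prod_{d\in D}\tau_{d,i}.$$
Let $u_p$ and $v_p$ be the products of the $\theta_i$ in the orders of $F$ and $F'$ respectively. Condition (O1) is clear.

Let $d=ab\in D$, and let $\varphi$ be any morphism to an $r_d$-group. All factors whose exponent is not $[r_d]$ evaluate to the identity. Since $ab$ belongs to both $\mathcal L(F)$ and $\mathcal L(F')$, the two remaining factors occur in the same order in both terms. Hence
$$\varphi(u_p)=\varphi(ab)=\varphi(v_p).\tag{‡}$$
Let $U_d$ be the $r_d$-group of Fact 2.1 that counts occurrences of $d$.

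▸ *Proof of (O2).* Let $e$ be a multiple of $p\prod_d|U_d|!$. The expansions of $u_p$ and $v_p$ lie in $\mathcal L(F)$ and $\mathcal L(F')$ respectively, hence in $\Omega$. By (‡), each contains $d$ as a subword a number of times congruent to $1$ modulo $r_d$. Since $e_p\equiv1$ and $e_{r_d}\equiv0$ modulo $p$, each contains $a_i$ a number of times congruent to $1$ modulo $p$.

So both expansions belong to $X_p$. The first belongs to $R_p$. The second does not, since its restriction to $\{a_i,a_j\}$ lies in $a_j^+a_i^+$ for any inverted pair $i<j$.

▸ *Proof of (O3): recognition.* Let $q\notin\Pi\cup\{p\}$ be prime. Let $W=\mathbb F_q[Z]\rtimes Z$, where $Z=\langle\zeta\rangle$ is cyclic of order $p$. The elements
$$g=(0,\zeta)\qquad\text{and}\qquad g'=(1-\zeta,\zeta)$$
have order $p$. They do not commute, because the first coordinates of $g'g$ and $gg'$ differ by $(1-\zeta)^2$, which is non-zero as $p\ge3$.

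For each inverted pair $i<j$, let $\varphi_{ij}\colon A^*\to W$ send $a_i$ to $g$, $a_j$ to $g'$, and all other letters to the identity. If $w\in R_p$, then $\varphi_{ij}(w)=gg'$ for every inverted pair. If $w\in X_p\setminus R_p$, Claim C.2 gives an inverted pair with $\varphi_{ij}(w)=g'g$.

The set $X_p$ is itself recognized in $\Omega$ by the product of the $U_d$ and of $k$ copies of $Z\le W$. Therefore $R_p$ is recognized in $\Omega$ by a group $M_{p,q}$ that is a direct product of the $U_d$ and of copies of $W$.

▸ *Proof of (O3): equations.* We check them in each factor. By (‡), each $U_d$ satisfies $u_{p'}=v_{p'}$ for every prime $p'\notin\Pi$, including $p'=p$.

In $W$, the values of $u_p$ and $v_p$ have the same image in the commutative quotient $Z$. They thus differ by an element of $\mathbb F_q[Z]$, whose order divides $q$. Hence $W$ satisfies $u_p=_qv_p$. For $p'\notin\Pi\cup\{p,q\}$, every factor of $u_{p'}$ and $v_{p'}$ evaluates to the identity in $W$, so $W$ satisfies $u_{p'}=v_{p'}$.

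This completes the proof of Lemma 4.6. ∎
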